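\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Ring-induced localizations preserve nilpotency]{An elementary proof that ring-induced localizations preserve nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov, Kadantsev and Krasilnikov proved that localization at $\Z\to R$ takes nilpotent groups to nilpotent groups if $R$ is a binomial ring or, more generally, a normed pre-$\lambda$-ring. We give a short proof that uses only central series and Zorn's lemma. It works for every ring, and indeed for localization at any homomorphism of abelian groups, and it shows that the nilpotency class does not increase. In particular, it solves their problem about a non-binomial subring of $\Z_7$. The key observation is that uniqueness of extensions along a homomorphism is inherited by the image of a nilpotent normal subgroup modulo the center.
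\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Localizations of groups are the idempotent coaugmented endofunctors of the category of groups; see \cite{Cas00, Lib00} for background. In the 1990s Farjoun asked whether they all take nilpotent groups to nilpotent groups. They do so for groups of class at most $2$ \cite{Cas00, Lib00}, but Ivanov and Kadantsev recently found a finite $p$-group of class $3$ with a non-nilpotent localization \cite{IK26}. The question is therefore which localizations preserve nilpotency. Akhtiamov, Ivanov and Pavutnitskiy showed that preserving reflexive coequalizers is sufficient \cite[Th.~3.3]{AIP}.

A second family of examples comes from rings. Given a ring $R$, call a group $X$ \emph{$R$-local} if evaluation at $1$ is a bijection $\Hom(R^+,X)\to X$, and let $L_R$ be the reflection onto the $R$-local groups. Ivanov, Kadantsev and Krasilnikov proved that $L_R$ preserves nilpotency whenever $R$ admits a normed pre-$\lambda$-ring structure, and in particular whenever $R$ is binomial \cite[Th.~6.6]{IKK}. We give an elementary proof of their theorem which needs no hypothesis on $R$.

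\begin{theorem*}[Theorem~\ref{thm:main}]
Let $R$ be any ring. If $G$ is nilpotent of class at most $c$, then so is $L_R(G)$. The same holds for the localization $L_f$ at any homomorphism $f$ of abelian groups.
\end{theorem*}

The theorem applies, for instance, to the non-binomial ring
\[
\mathcal E=\Z_7\cap \Z[1/7,\sqrt2\,]\subseteq\mathbb Q_7,
\]
and so answers \cite[Problem~2]{IKK} affirmatively.

The proof in \cite{IKK} equips a local group with $R$-powers and carries these powers through successive central quotients. To make this possible, it develops the theory of Hall--Petresco $R$-groups and their completions, and verifies the Hall--Petresco identities by means of $\lambda$-operations and Leibman's theory of polynomial maps. We use none of these tools, because we carry less through the quotients. Locality asserts that certain extensions exist and are unique. We use existence only inside the original local group. Uniqueness passes to the quotient by the center, provided that we ask for it only in a nilpotent normal subgroup (Lemma~\ref{lem:quotient}).

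For a ring, the argument runs as follows. Let $N$ be maximal among the subgroups of class at most $c$ of an $R$-local group, and let $x\in N$. We want to show that $N$ contains the $R$-powers of $x$. For $c\ge2$ the conjugates of $x$ in $N$ generate a group of class less than $c$, so by induction their $R$-powers generate a nilpotent group $K$. Applying Lemma~\ref{lem:quotient} repeatedly to $K$ shows that $NK$ still has class at most $c$. Hence $NK=N$.

Several ingredients have precedents. The scheme of Proposition~\ref{prop:class}, in which one shows that the center maps into the center and then factors it out, is that of \cite[Lemma~6.3, Prop.~6.4]{IKK}. The uniqueness condition that we impose on nilpotent groups is the hypothesis of \cite[Th.~3.5]{IKK}. Lemma~\ref{lem:quotient} is an analogue of the classical fact that uniqueness of roots passes to the quotient by the center (see \cite{Kur56, Bau60}), and its proof adapts Mal'cev's argument on the factors of the upper central series \cite[5.2.19]{Rob96}. Homomorphisms given by iterated commutators were applied to localizations by Libman \cite{Lib00} and by Estrada and Rodr\'iguez \cite[\S3]{ER}, in situations where the target is already known to be nilpotent. That an element and the commutator subgroup together generate a group of smaller class is a standard device. What we add is the relative form of Lemma~\ref{lem:quotient} and its use on a maximal subgroup of given class.

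The proof occupies Sections~\ref{sec:local}--\ref{sec:main} and relies on no result of the papers just mentioned. Section~\ref{sec:two} is a complement. There we combine the same induction with the known case of class $2$ to treat every homomorphism whose source has class at most $2$. By \cite{IK26}, this bound is sharp.

\section{\texorpdfstring{$f$}{f}-local and \texorpdfstring{$f$}{f}-separated groups}\label{sec:local}

In this section we fix the terminology. Throughout the paper, $f:A\to B$ is a homomorphism of groups. The main example is the unit map $\Z\to R^+$ of a ring.

\begin{notation}
We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The lower and upper central series of $G$ are $\gamma_i(G)$ and $Z_i(G)$, with $\gamma_1(G)=G$ and $Z_0(G)=1$. The phrase ``of class at most $c$'' means $\gamma_{c+1}(G)=1$. For a homomorphism $\varphi:B\to G$ and $g\in G$, we denote by $\varphi^g$ the homomorphism $b\mapsto\varphi(b)^g$.
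\end{notation}

\begin{definition}[Local and separated groups]
A group $X$ is \emph{$f$-local} if the map
\[
\Hom(B,X)\to\Hom(A,X),\qquad \varphi\mapsto\varphi f,
\]
is bijective, and \emph{$f$-separated} if it is injective.
\end{definition}

\begin{definition}[$f$-localization]
The \emph{$f$-localization} of a group $G$ is a homomorphism $\eta:G\to L_f(G)$ to an $f$-local group through which every homomorphism from $G$ to an $f$-local group factors uniquely. It always exists \cite[Th.~1.39]{AR94}. For the unit map $f:\Z\to R^+$ we have $L_f=L_R$.
\end{definition}

\begin{remark}[Subgroups of a local group]\label{rem:sub}
Let $Y$ be a subgroup of an $f$-local group $X$. Each homomorphism $A\to Y$ has exactly one extension $B\to X$ along $f$. Hence $Y$ is $f$-separated, and $Y$ is $f$-local if and only if every homomorphism $\varphi:B\to X$ satisfies
\[
\varphi f(A)\subseteq Y\ \Longrightarrow\ \varphi(B)\subseteq Y.
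\]
\end{remark}

\section{Central quotients}\label{sec:quotients}

In this section we prove the key lemma and use it to bound the class of a group obtained by adjoining an image of $B$ to a nilpotent group. The homomorphism $f$ is arbitrary here.

\begin{lemma}\label{lem:quotient}
Let $K$ be a nilpotent normal subgroup of a group $M$. If $K$ is $f$-separated, then so is its image $K/(K\cap Z(M))$ in $M/Z(M)$.
\end{lemma}

\begin{proof}
Put $Y_0=K\cap Z(M)$ and $Y_j=Z_j(K)$ for $j\ge1$. Then $Y_j/Y_{j-1}$ is central in $K/Y_{j-1}$, and $Y_j=K$ for large $j$.

We first check that, for each $y\in Y_j\setminus Y_{j-1}$, some homomorphism $Y_j/Y_{j-1}\to K$ does not kill $y$. If $j=1$, choose $g\in M$ with $[y,g]\ne1$. As $Z(K)$ is abelian and normal in $M$, the map $z\mapsto[z,g]$ is an endomorphism of $Z(K)$, and it kills $Y_0$ but not $y$. If $j\ge2$, choose $k\in K$ with $[y,k]\notin Z_{j-2}(K)$. By the identity $[zz',k]=[z,k]^{z'}[z',k]$, the map $z\mapsto[z,k]$ induces a homomorphism
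\[
Z_j(K)/Z_{j-1}(K)\to Z_{j-1}(K)/Z_{j-2}(K),
\]
which does not kill $y$. Repeat this step until the target is $Z_1(K)\subseteq K$.

Now let $\alpha,\beta:B\to K/Y_0$ be homomorphisms with $\alpha f=\beta f$. Suppose that they agree modulo $Y_j$ for some $j\ge1$, as they do for large $j$. Since $Y_j/Y_{j-1}$ is central in $K/Y_{j-1}$, the map
\[
\delta:B\to Y_j/Y_{j-1},\qquad b\mapsto\alpha(b)^{-1}\beta(b)\bmod Y_{j-1},
\]
is a homomorphism, and $\delta f$ is trivial. As $K$ is $f$-separated, $\chi\delta$ is trivial for every homomorphism $\chi:Y_j/Y_{j-1}\to K$. By the previous paragraph $\delta$ is trivial, so $\alpha$ and $\beta$ agree modulo $Y_{j-1}$. Descending to $Y_0$ gives $\alpha=\beta$.
\end{proof}

\begin{proposition}\label{prop:class}
Let $K$ be an $f$-separated nilpotent normal subgroup of a group $M$, and let $\varphi:B\to K$ be a homomorphism. Suppose that $M=\langle N,\varphi(B)\rangle$, where $N$ is a subgroup of class at most $c$ containing $\varphi f(A)$. Then $M$ has class at most $c$.
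\end{proposition}

\begin{proof}
We use induction on $c$. If $c=0$, then $\varphi f$ is trivial, so $\varphi$ is trivial and $M=1$.

Let $c\ge1$. For $z\in Z(N)$, the homomorphisms $\varphi^z,\varphi:B\to K$ satisfy $\varphi^zf=\varphi f$, so they are equal. Thus $z$ centralizes $\varphi(B)$ as well as $N$, and we obtain $Z(N)\subseteq Z(M)$. In $M/Z(M)$ the image of $N$ therefore has class at most $c-1$, and the image of $K$ is nilpotent, normal, and $f$-separated by Lemma~\ref{lem:quotient}. By induction $M/Z(M)$ has class at most $c-1$, so $M$ has class at most $c$.
\end{proof}

\section{Localizations of nilpotent groups}\label{sec:main}

In this section we show that a nilpotent subgroup of a local group can be enlarged to a local subgroup without raising its class. The main theorem follows at once.

\begin{proposition}\label{prop:envelope}
Let $A$ and $B$ be abelian, let $X$ be an $f$-local group, and let $c\ge1$. Every subgroup of $X$ of class at most $c$ lies in an $f$-local subgroup of class at most $c$.
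\end{proposition}

\begin{proof}
We use induction on $c$. The union of a chain of subgroups of class at most $c$ has class at most $c$. By Zorn's lemma, it suffices to show that a subgroup $N\subseteq X$ that is maximal among those of class at most $c$ is $f$-local. Let $\varphi:B\to X$ be a homomorphism with $\varphi f(A)\subseteq N$. By Remark~\ref{rem:sub}, we have to show that $\varphi(B)\subseteq N$. Put
\[
M=\langle N,\varphi(B)\rangle,\qquad K=\langle\,\varphi^g(B)\mid g\in N\,\rangle .
\]
The group $K$ contains $\varphi(B)$ and is normalized by $N$, so it is normal in $M$. It is $f$-separated because it is a subgroup of $X$. It remains to prove that $K$ is nilpotent: then $M$ has class at most $c$ by Proposition~\ref{prop:class}, and $M=N$ by maximality.

Let $c=1$. For $g\in N$ we have $\varphi^gf=\varphi f$, and hence $\varphi^g=\varphi$. So $K=\varphi(B)$ is abelian.

Let $c\ge2$, and consider the normal subgroup $H=\varphi f(A)\,[N,N]$ of $N$. Every commutator of weight $c$ in elements of $\varphi f(A)\cup[N,N]$ is trivial. Indeed, if one of its entries is in $[N,N]$, then it lies in $\gamma_{c+1}(N)=1$, and otherwise it lies in the image of $\gamma_c(A)=1$. Thus $H$ has class at most $c-1$, and by induction it is contained in a nilpotent $f$-local subgroup $Y\subseteq X$. For $g\in N$ we have
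\[
\varphi^gf(A)\subseteq H^g=H\subseteq Y,
\]
so $\varphi^g(B)\subseteq Y$ by Remark~\ref{rem:sub}. Hence $K\subseteq Y$ is nilpotent.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be a homomorphism of abelian groups. If $G$ is nilpotent of class at most $c$, then so is $L_f(G)$. In particular, this holds for $L_R(G)$, for every ring $R$.
\end{theorem}

\begin{proof}
The trivial group is $f$-local, so we may assume that $c\ge1$. By Proposition~\ref{prop:envelope}, $\eta(G)$ lies in an $f$-local subgroup $N\subseteq L_f(G)$ of class at most $c$. The universal property gives a homomorphism $\rho:L_f(G)\to N$ with $\rho\eta=\eta$. By its uniqueness part, $\rho$ is the identity when regarded as an endomorphism of $L_f(G)$. Therefore $L_f(G)=N$.
\end{proof}

\section{Homomorphisms with a source of class two}\label{sec:two}

In this section we extend Theorem~\ref{thm:main} to some non-abelian groups $A$ and $B$. To start the induction we use the following known result.

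\begin{theorem}[{\cite[Th.~2.2, 2.3]{Cas00}, \cite[Th.~3.3]{Lib00}}]\label{thm:known}
Every localization of an abelian group is abelian, and every localization of a group of class at most $2$ has class at most $2$.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $f:A\to B$ be a homomorphism, where $A$ has class at most $2$ and $B$ is arbitrary. If $G$ is nilpotent of class at most $c$, then so is $L_f(G)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:known}, we may assume that $c\ge3$. The step from $c-1$ to $c$ in the proof of Proposition~\ref{prop:envelope} uses nothing about $f$ except $\gamma_c(A)=1$, which holds here for all $c\ge3$. The deduction of Theorem~\ref{thm:main} from that proposition is valid for any $f$. So it suffices to show that, in an $f$-local group $X$, a subgroup $N$ that is maximal among those of class at most $2$ is $f$-local.

Extend the inclusion of $N$ to $\rho:L_f(N)\to X$. The image of $\rho$ contains $N$ and has class at most $2$ by Theorem~\ref{thm:known}, so it equals $N$. Let $\varphi:B\to X$ satisfy $\varphi f(A)\subseteq N$, and extend $\eta\varphi f:A\to L_f(N)$ along $f$ to $\psi:B\to L_f(N)$. Then $\rho\psi f=\varphi f$, so $\varphi=\rho\psi$ takes values in $N$. By Remark~\ref{rem:sub}, $N$ is $f$-local.
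\end{proof}

\begin{remark}[Sharpness]
For each odd prime $p$, Ivanov and Kadantsev \cite{IK26} construct a homomorphism $f:A\to B$ such that $A$ has order $p^6$ and class $3$, while $L_f(A)\cong B$ is not nilpotent. So the bound $2$ in Theorem~\ref{thm:two} cannot be raised.
\end{remark}

\end{document}
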